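\documentclass{elsart}
\begin{document}

\begin{frontmatter}
\title{$\overline{B}\rightarrow D^{(*)}\pi^-$ beyond naive factorization at first order in $m_c/m_b$ and $\Lambda_{\mathrm{QCD}}/m_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The nonfactorizable corrections to $\overline{B}\rightarrow D^{(*)}\pi^-$ are known to two loops at leading power in the heavy quark expansion. For $m_c\ll m_b$, I extend the factorization formula to first order in $m_c/m_b$ and $\Lambda_{\mathrm{QCD}}/m_c$. A nonfactorizable term of order $\Lambda_{\mathrm{QCD}}/m_c$ survives when the amplitude is written with physical form factors. At leading order in the hard coupling, it is fixed by a ratio of tensor and vector form factors at $q^2=0$. The same operator generates the terms $(m_c/m_b)\,\alpha_s^n\ln^n(m_b/m_c)$. I sum them to all orders, in closed form at leading color, and give the three-loop term for three colors. Corrections of order $\Lambda_{\mathrm{QCD}}/m_b$ remain undetermined.
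\end{abstract}
\end{frontmatter}

A nonleptonic decay amplitude depends on gluon exchange between the final mesons at every distance scale, and naive factorization \cite{bsw} ignores all of it. For $\overline{B}\rightarrow D^{(*)}\pi^-$ the heavy quark limit makes this exchange calculable. Politzer and Wise \cite{polwi} obtained its effect on the ratio of the $D$ and $D^*$ rates. Chay \cite{chay} and Beneke et al.\ \cite{bbns} obtained the amplitudes at next-to-leading order. Factorization was then established to all orders \cite{bps}, and the two-loop kernels were computed by Huber, Kr\"ankl and Li \cite{hkl}. Beyond two loops, the fermion bubble chains have been summed \cite{bubble}.

The measured amplitudes lie 15--20\% below these predictions \cite{bordone,cai}, so the neglected terms deserve attention. The power corrections have been estimated with light-cone sum rules \cite{bordone,rusov}. It is usually stated that no correction in $1/m_c$ remains once the QCD form factors are used \cite{bordone,bolo}. Yet spectator scattering is a leading effect if the charm quark is light \cite{bbns}, so some correction must grow as $m_c$ decreases. I identify this correction and express it through form factors.

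Several ingredients come from charmless decays. In soft-collinear effective theory, spectator scattering is described by a quark--gluon current \cite{bprs,bj}, which also breaks the symmetry relations among the $B\rightarrow\pi$ form factors \cite{bf1}. The idea of determining its matrix element from those form factors is found in Refs.~\cite{bprs,hill}. A massive collinear charm quark was used for inclusive decays in Ref.~\cite{boos}. The new steps here are the extension of the nonleptonic formula to a massive recoiling quark, the resulting relation to $\overline{B}\rightarrow D^{(*)}$ form factors, and the summation of the mass logarithms.

The effective Hamiltonian is
\begin{equation}
H_{\mathrm{eff}}=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\,(C_1O_1+C_2O_2),
\end{equation}
with $O_1=(\overline c_\alpha b_\alpha)_{V-A}(\overline d_\beta u_\beta)_{V-A}$ and $O_2=(\overline c_\beta b_\alpha)_{V-A}(\overline d_\alpha u_\beta)_{V-A}$. Let $H$ be a $D$ or a longitudinal $D^*$, with $\sigma_D=1$ and $\sigma_{D^*}=-1$. For a pion of momentum $q$, define $a_1$ by
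\begin{equation}
\langle H\pi^-|H_{\mathrm{eff}}|\overline B\rangle=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\,if_\pi\,a_1(H)\,q^\mu\langle H|\overline c\gamma_\mu(1-\gamma_5)b|\overline B\rangle .
\end{equation}
At leading power $a_1=a_-+\sigma_Ha_+$, where $a_\pm$ are the coefficients of Ref.~\cite{chay}, taken to any order and with their exact dependence on $r=m_c/m_b$. I write $\Lambda$ for $\Lambda_{\mathrm{QCD}}$ and $N$ for the number of colors, and $C_F=(N^2-1)/(2N)$. The quark in the pion has momentum fraction $x$, $\bar x=1-x$, and $\langle1/\bar x\rangle=\int_0^1dx\,\phi_\pi(x)/\bar x$.

The pion may be replaced by any light meson of helicity zero, whose mass I neglect. I assume that the spectator flavor does not occur in this meson, as in $\overline B_s\rightarrow D_s^{(*)}\pi^-$ and $\overline B{}^0\rightarrow D^{(*)}K^-$. In other modes the exchange or color-suppressed amplitude must be added.

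There are two results. The first, valid for $m_c\ll m_b$ and without expansion in $\Lambda/m_c$, is
\begin{equation}
a_1(H)=a_-+\sigma_Ha_++\frac{C_2}{N}\Bigl\langle\frac1{\bar x}\Bigr\rangle\Delta_H+O\Bigl(\alpha_s\Delta_H,\frac{\Lambda}{m_b}\Bigr),
\qquad
\Delta_H=\frac{\rho_H^{\mathrm{pert}}-\rho_H}{2}.
\label{main1}
\end{equation}
The quantity $\Delta_H$ is of order $\Lambda/m_c$. It is built from the ratios
\begin{eqnarray}
\rho_D&=&\frac{m_b+m_c}{m_B+m_D}\,\frac{f_T}{f_0},\nonumber\\
\rho_{D^*}&=&(m_b-m_c)\,\frac{(m_B^2+3m_{D^*}^2)T_2-(m_B^2-m_{D^*}^2)T_3}{2m_{D^*}(m_B^2-m_{D^*}^2)A_0}.
\label{rho}
\end{eqnarray}
The form factors are at $q^2=0$ in the conventions of Ref.~\cite{by}. The quark masses and tensor currents in Eq.~(\ref{rho}) are renormalized at $\mu=m_b$. The number $\rho_H^{\mathrm{pert}}=1+O(\alpha_s)$ is the leading-power value of the same ratio, in which the Isgur--Wise function cancels. It follows from the known matching coefficients of the heavy quark currents \cite{blpr}.

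The second result is the leading-logarithmic sum of the terms linear in $r$ in $a_+$:
\begin{equation}
a_+=\frac{C_2}{N}\Bigl\langle\frac1{\bar x}\Bigr\rangle\frac{\overline m_c(m_b)}{m_b}\,R .
\label{main2}
\end{equation}
Here $C_2$ and $\phi_\pi$ are taken at $\mu=m_b$, and $R$ is given to all orders in Eq.~(\ref{sol}). For $N=3$ and four active flavors,
\begin{equation}
R=C_F\Bigl[t+\frac92\,t^2+\Bigl(\frac{692}{27}+\frac{5\pi^2}{81}\Bigr)t^3+\cdots\Bigr],
\qquad t=\frac{\alpha_s(m_b)}{4\pi}\ln\frac{m_b^2}{m_c^2}.
\label{three}
\end{equation}
At leading color, with $\beta_0=(11N-2n_f)/3$, the whole series is
\begin{equation}
R=\Bigl[\frac{\alpha_s(m_c)}{\alpha_s(m_b)}\Bigr]^{C_F/\beta_0}-1 .
\label{closed}
\end{equation}
The derivation uses the expansion by momentum regions. As in other factorization formulas for $B$ decays, I assume that the regions listed below are complete and that convolution integrals modify the power counting only by logarithms.

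It is convenient to work with two-component spinors. In the $\overline B$ rest frame take $n=(1,0,0,1)$, $\bar n=(1,0,0,-1)$ and $q=En$. Let $\Pi^\mu=i\partial^\mu+A^\mu$, with the coupling absorbed in $A$, and write $V_\pm=V^1\pm iV^2$ for any vector. I use the gauge $n\cdot A=0$, with $A_\perp$ vanishing in the far future along $n$. The Dirac equation reads
\begin{eqnarray}
\bar n\cdot\Pi\,\psi_{L\uparrow}+\Pi_-\psi_{L\downarrow}&=&m\psi_{R\uparrow},\nonumber\\
\Pi_+\psi_{L\uparrow}+n\cdot\Pi\,\psi_{L\downarrow}&=&m\psi_{R\downarrow},
\label{dirac}
\end{eqnarray}
together with the equations obtained by $L\leftrightarrow R$, $n\leftrightarrow\bar n$, $\Pi_\pm\rightarrow-\Pi_\pm$. The arrows give the spin along $z$. Brackets around an operator will denote its $\overline B\rightarrow H$ matrix element. The factorized amplitude is proportional to
\begin{equation}
q^\mu\langle\overline c\gamma_\mu(1-\gamma_5)b\rangle=4EF,\qquad F=\langle c_{L\uparrow}^\dagger b_{L\uparrow}\rangle .
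\end{equation}

Now integrate out the scale $m_b$, counting $m_c$, $\partial_\perp$ and $A_\perp$ as first-order quantities. Each operator is a product of a pion factor and a $\overline B\rightarrow H$ factor, and each factor must be a color singlet with $J_z=0$. In the pion factor, one extra transverse field or derivative would change $J_z$ or require a chirality flip. Hence only $\phi_\pi$ enters through first order.

In the other factor, the large components of the charm field are $c_{L\uparrow}$ and $c_{R\downarrow}$. The weak vertex creates a left-handed quark. Hard gluons preserve its chirality, and each power of $m_c$ reverses it. Apart from a total transverse derivative, whose matrix element vanishes, the condition $J_z=0$ leaves three operators:
\begin{equation}
O_A=c_{L\uparrow}^\dagger h_\uparrow,\qquad
O_m=r\,c_{R\downarrow}^\dagger h_\downarrow,\qquad
O_B(\tau)=-\frac1{m_b}\,[c_{L\uparrow}^\dagger A_-]_\tau\,h_\downarrow .
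\end{equation}
Here $h$ is the static $b$ field, and $\tau$ is the fraction of the large momentum carried by the gluon.

I trade $O_A$ and $O_m$ for the QCD currents $c_{L\uparrow}^\dagger b_{L\uparrow}$ and $r\,c_{R\downarrow}^\dagger b_{R\downarrow}$. This absorbs the eikonal couplings of all gluons with $\tau\ll1$, which are the same in the amplitude and in the form factor \cite{bps}. By parity, the two matrix elements are $F$ and $\sigma_HrF$. With $z_H(\tau)=\langle O_B(\tau)\rangle/F$, it follows that to all orders in $\alpha_s$
\begin{equation}
a_1(H)=\int_0^1dx\,\phi_\pi(x)\Bigl[T_A(x)+\sigma_Hr\,T_m(x)+\int_0^1d\tau\,T_B(x,\tau)\,z_H(\tau)\Bigr]
\label{fact}
\end{equation}
through first order. The kernels do not depend on $m_c$. Thus $T_A$ and $T_B$ are the kernels of the color-allowed charmless amplitude, and $T_B$ is known to one loop \cite{bj}. The kernel $T_m$ starts at order $\alpha_s$.

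One class of terms is not displayed in Eq.~(\ref{fact}). Closed charm loops with momenta of order $m_c$ act as soft fields and give terms linear in $r$ from two loops on. These are part of $a_-$ and are retained in Eq.~(\ref{main1}). They affect $a_+$ only at order $r^2$, because reversing the helicity of the outgoing charm quark costs another factor of $m_c$.

I next compute $T_B$ at tree level, in a way that exhibits what is neglected. The four-quark operator is proportional to
\begin{equation}
c_{L\uparrow}^\dagger b_{L\uparrow}\,d_\downarrow^\dagger u_\downarrow
-c_{L\uparrow}^\dagger b_{L\downarrow}\,d_\downarrow^\dagger u_\uparrow
-c_{L\downarrow}^\dagger b_{L\uparrow}\,d_\uparrow^\dagger u_\downarrow
+c_{L\downarrow}^\dagger b_{L\downarrow}\,d_\uparrow^\dagger u_\uparrow ,
\label{four}
\end{equation}
where $d$ and $u$ are left-handed. Replace them by outgoing waves in the gluon field of the $\overline B\rightarrow H$ system. Put $\psi_\downarrow(y)=e^{-ip\,n\cdot y/2}\chi(y)$, with $p=2xE$ for the quark and $p=-2\bar xE$ for the antiquark. For large $p$, Eq.~(\ref{dirac}) gives $\psi_\uparrow=-\Pi_-\psi_\downarrow/p$ and $in\cdot\partial\chi=\Pi_+\Pi_-\chi/p$. With $\chi\rightarrow1$ in the far future, the solution to order $1/p$ is
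\begin{equation}
\psi_\uparrow(0)=-\frac{A_-(0)}{p},\qquad
\psi_\downarrow(0)=1+\frac ip\int_0^\infty d\ell\,(\Pi_+A_-)(\ell n).
\label{wave}
\end{equation}
Insert this in Eq.~(\ref{four}) and project the pair on a color singlet. The terms from $\psi_\uparrow$ vanish for $O_1$, and for $O_2$ they give
\begin{equation}
\delta a_1=\frac{C_2}{N}\,\frac1{2EF}\Bigl[\Bigl\langle\frac1x\Bigr\rangle\langle c_{L\downarrow}^\dagger A_+b_{L\uparrow}\rangle
-\Bigl\langle\frac1{\bar x}\Bigr\rangle\langle c_{L\uparrow}^\dagger A_-b_{L\downarrow}\rangle\Bigr].
\label{tree}
\end{equation}
The first term is of second order, since $c_{L\downarrow}=(n\cdot\Pi)^{-1}(m_cc_{R\downarrow}-\Pi_+c_{L\uparrow})$. The second term gives $T_B=C_2/(N\bar x)$, in agreement with Ref.~\cite{bj}. The integral in Eq.~(\ref{wave}) supplies further terms, each with two transverse factors divided by $E\,n\cdot k$, where $k$ is the momentum drawn from the field.

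The size of these terms must be examined with care, because $F$ is itself small at large recoil. Let $w=v\cdot v'\simeq1/(2r)$, and write momenta as $(n\cdot k,k_\perp,\bar n\cdot k)$. The light constituents have momenta $(1,1,1)\Lambda$ in the $\overline B$ and $(w,1,1/w)\Lambda$ in $H$. The spectator is carried between them by intermediate modes with momenta $(w,\sqrt w,1)\Lambda$. Loops around the charm quark have $n\cdot k\sim m_b$, and $\bar n\cdot k\sim m_c^2/m_b$ or $\Lambda$. In every region $A_\perp\sim k_\perp$ and $k_\perp^2/n\cdot k\sim\bar n\cdot k$. The integral in Eq.~(\ref{wave}) is therefore of order $\bar n\cdot k/E$, that is, $\Lambda/m_b$ or $r^2$. Light-quark bilinears count as two transverse factors and obey the same estimate.

The suppression of $F$ comes from the selection rule familiar in $B\rightarrow\pi$ \cite{bf2}. The leading Lagrangian of the intermediate modes is even under $(\partial_\perp,A_\perp)\rightarrow(-\partial_\perp,-A_\perp)$. The vertex that converts the soft spectator contains one $A_\perp$ and is odd. An even operator, such as $O_A$, thus needs a further insertion, which costs $1/\sqrt w$. The integral in Eq.~(\ref{wave}) and the other operators with two transverse factors are even. They pay the same price as $F$, so their estimate stands. The operator $O_B$ is odd and escapes this cost. Its nonperturbative part therefore satisfies
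\begin{equation}
\int d\tau\,z_H\sim\sqrt w\;\frac{\sqrt w\,\Lambda}{m_b}\sim\frac{\Lambda}{m_c}.
\label{size}
\end{equation}
Odd operators of third order are smaller than this by $\bar n\cdot k/m_b$. Hence the corrections to Eq.~(\ref{fact}) are of order $\Lambda/m_b$ and $r^2$. The purely perturbative $r^2$ terms are restored by using the exact $a_\pm$.

Since the tree kernel does not depend on $\tau$, only a local operator is needed. Define
\begin{equation}
Y=\langle c_{L\downarrow}^\dagger\Pi_+b_{L\uparrow}-c_{L\uparrow}^\dagger\Pi_-b_{L\downarrow}\rangle .
\end{equation}
The first term is again of second order. In the second term, $\Pi_-$ differs from $A_-$ by a derivative on $b$. In our gauge the energetic modes decouple from $b$ at leading power, so this derivative is the soft transverse momentum of the $b$ quark. It is not enhanced as in Eq.~(\ref{size}), and it contributes $O(\Lambda/m_b)$ to $Y/(2EF)$. Expanding $Y$ in the same three operators gives
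\begin{equation}
\frac{Y}{2EF}=c_A+\sigma_Hr\,c_m+\int_0^1d\tau\,c_B(\tau)\,z_H(\tau),
\label{Yexp}
\end{equation}
where $c_B=1+O(\alpha_s)$, and $c_A$ and $c_m$ are $O(\alpha_s)$.

On the other hand, $Y$ is fixed by the equations of motion. For each spin $j$ set
\begin{equation}
X_j=m_b\langle c_{Lj}^\dagger b_{Rj}\rangle-m_c\langle c_{Rj}^\dagger b_{Lj}\rangle .
\end{equation}
Multiply a line of Eq.~(\ref{dirac}) for $b$ by $c_{Lj}^\dagger$, and subtract the conjugate of the same line for $c$ multiplied by $b_{Lj}$. Total derivatives become $n\cdot q=0$, $\bar n\cdot q=2E$ and $q_\perp=0$. The second line gives $Y=X_\downarrow$, and the first gives $2EF-Y=X_\uparrow$. With $P_{R,L}=(1\pm\gamma_5)/2$, the difference of these two relations is
\begin{equation}
\frac{Y}{2EF}=\frac{1-\rho_H}{2},\qquad
\rho_H=\frac{X_\uparrow-X_\downarrow}{2EF}
=\frac{\langle\overline c\,\gamma^0\gamma^3(m_bP_R+m_cP_L)\,b\rangle}{q^\mu\langle\overline c\gamma_\mu P_Lb\rangle}.
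\label{eom}
\end{equation}
No expansion in the heavy quark masses is made in this identity. The form factor decompositions \cite{by} give, for $D$,
\begin{equation}
\langle\overline c\gamma^0\gamma^3b\rangle=(m_B-m_D)f_T,\qquad
q^\mu\langle\overline c\gamma_\mu b\rangle=(m_B^2-m_D^2)f_0,
\end{equation}
and, for $D^*$,
\begin{eqnarray}
\langle\overline c\gamma^0\gamma^3\gamma_5b\rangle&=&-\frac{(m_B^2+3m_{D^*}^2)T_2-(m_B^2-m_{D^*}^2)T_3}{2m_{D^*}},\nonumber\\
q^\mu\langle\overline c\gamma_\mu\gamma_5b\rangle&=&(m_B^2-m_{D^*}^2)A_0 .
\end{eqnarray}
Substitution in Eq.~(\ref{eom}) yields Eq.~(\ref{rho}).

Eqs.~(\ref{fact}) and (\ref{Yexp}) hold with the same coefficients for free quarks. In that case $z_H=\sigma_Hz$, where $z$ is the matrix element for $b_\downarrow\rightarrow c_\downarrow$ divided by the free-quark $F$. Subtracting the free-quark versions removes $T_A$, $T_m$, $c_A$ and $c_m$:
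\begin{eqnarray}
a_1-a_--\sigma_Ha_+&=&\int dx\,d\tau\,\phi_\pi\,T_B\,(z_H-\sigma_Hz),\nonumber\\
\Delta_H&=&\int d\tau\,c_B\,(z_H-\sigma_Hz).
\end{eqnarray}
The tree values of $T_B$ and $c_B$ now give Eq.~(\ref{main1}). As a check, for $m_c\rightarrow0$ one has $\rho=(\zeta-\zeta_J)/(\zeta+\zeta_J)$ at tree level in the notation of Ref.~\cite{bprs}. The correction becomes $(C_2/N)\langle1/\bar x\rangle\zeta_J/(\zeta+\zeta_J)$, which is the known charmless result.

For a heavy charm quark, $\Delta_H$ takes a simple form. Writing the heavy spin first, the states are $(\uparrow\downarrow-\downarrow\uparrow)/\sqrt2$ for $\overline B$ and $(\uparrow\downarrow-\sigma_H\downarrow\uparrow)/\sqrt2$ for $H$. The spinor components are $b_{L\uparrow}=b_{L\downarrow}=1$, $c_{L\uparrow}=r^{-1/2}$ and $c_{L\downarrow}=r^{1/2}$. If $\Pi_-$ lowers the light spin with amplitude $\kappa$, reflection symmetry makes $\Pi_+$ raise it with amplitude $-\kappa$. Then $F=r^{-1/2}\xi/2$ and $Y=r^{-1/2}\kappa(1+\sigma_Hr)/2$, where $\xi$ is the Isgur--Wise function.

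The first-order form factors of Ref.~\cite{blpr} give $f_T/f_0=1-2\overline\Lambda(2\eta-1)/(m_b+m_c)$ at $q^2=0$. Here $\overline\Lambda=m_B-m_b$, and $\eta(w)$ is the usual subleading Isgur--Wise function. Combining these relations with Eq.~(\ref{rho}),
\begin{equation}
\Delta_H=\frac{\kappa\,(1+\sigma_Hr)}{2E\,\xi}=\frac{2\overline\Lambda\,\eta(w)}{m_b+m_c}\,\frac{1+\sigma_Hr}{1+r}.
\label{hqet}
\end{equation}
In this language, Eq.~(\ref{size}) says that $\eta$ grows like $w$.

A solvable example confirms the scaling and shows that the $1/m_c$ term does not vanish. Take a weakly bound spectator of mass $m$, with $\Lambda\ll m\ll m_c$. It receives the momentum $k=m(v'-v)$ from one gluon, whose field at the heavy line is $A^\mu=\mathcal N\,\overline u'\gamma^\mu u\,e^{ik\cdot y}$. The factor $\mathcal N$ contains the color factor, the propagator and the wave functions. The eikonal couplings give
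\begin{equation}
\xi=\mathcal N\,\overline u'\gamma^\mu u\Bigl(\frac{v_\mu}{v\cdot k}-\frac{v'_\mu}{v'\cdot k}\Bigr)=\frac{2\mathcal N\,(r^{-1/2}+r^{1/2})}{m(w-1)},
\end{equation}
and the transverse component of the spectator current gives $\kappa=2\mathcal N(r^{-1/2}-r^{1/2})$. Using $w-1=(1-r)^2/(2r)$ and $2E=m_b(1-r^2)$,
\begin{equation}
\Delta_H=\frac{m}{2m_c}\,\frac{(1-r)^2}{(1+r)^2}\,(1+\sigma_Hr).
\end{equation}
This stays finite as $m_b\rightarrow\infty$ at fixed $m_c$. All transverse momenta vanish in this example, so the integral in Eq.~(\ref{wave}) and the difference between $\Pi_\pm$ and $A_\pm$ both drop out. For a symmetric $\phi_\pi$, the correction in Eq.~(\ref{main1}) is then correct for every $r$ at this order.

I turn to the logarithms of $r$. For free quarks and $\mu=m_b$, the kernels in Eq.~(\ref{fact}) contain no large logarithms. The leading logarithms of $a_+$ are therefore those of $(C_2/N)\langle1/\bar x\rangle\int d\tau\,z(\tau,m_b)$. To this accuracy $F$ may be replaced by $\langle O_A\rangle$ in the definition of $z$.

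The logarithms originate in the mixing of $O_B$ into $O_m$. Eliminating the small components from Eq.~(\ref{dirac}) produces the helicity-flip interaction
\begin{equation}
\mathcal L=-m_c\,c_{R\downarrow}^\dagger\Bigl[A_+\frac1{n\cdot\Pi}-\frac1{n\cdot\Pi}A_+\Bigr]c_{L\uparrow}+\mathrm{h.c.}
\end{equation}
For an outgoing charm quark of momentum $p'$, and with $\bar\tau=1-\tau$, the vertex is $-im_c\tau/(\bar\tau\,n\cdot p')$. The quark propagator is $i\bar\tau\,n\cdot p'/[(p'-k)^2-m_c^2]$, and the contraction of $A_+$ with $A_-$ gives $2ig^2C_F/k^2$. Thus
\begin{eqnarray}
z(\tau)&=&-2ig^2C_F\,r\int\frac{d^dk}{(2\pi)^d}\,\frac{\tau\,\delta(\tau-n\cdot k/n\cdot p')}{k^2\,[(p'-k)^2-m_c^2]}\nonumber\\
&=&\frac{\alpha_sC_F}{2\pi}\,r\,\tau\ln\frac{\mu^2}{m_c^2}+\cdots
\label{loop}
\end{eqnarray}
after renormalization, where the omitted terms have no large logarithm. This gives $R=C_Ft$. It reproduces the limit $G\rightarrow r\langle1/\bar x\rangle\ln(1/r^2)$ of the one-loop function $G$ of Ref.~\cite{chay}, including the sign.

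The homogeneous evolution is that of the massless current \cite{hbln,by}. With $ds=(\alpha_s/4\pi)\,d\ln\mu$, one has $d\langle O_A\rangle/ds=C_F[4\ln(\mu/m_b)+5]\langle O_A\rangle$. For $O_B$ the corresponding factor is a sum over the pairs $bc$, $bg$ and $cg$:
\begin{equation}
-\frac1{2N}\Bigl(4\ln\frac{\mu}{\bar\tau m_b}+5\Bigr)+\frac N2\Bigl(4\ln\frac{\mu}{\tau m_b}+2\Bigr)-2N\Bigl(\mathcal H_0-\frac34\Bigr)+\frac2N\mathcal H_1 .
\end{equation}
The last two terms form the conformal kernel for a quark and a gluon of opposite helicity \cite{bkm}. They act as $\mathcal H_iz=\tau\bar\tau\,h_i[z/(\tau\bar\tau)]$, where, with $\bar\alpha=1-\alpha$,
\begin{eqnarray}
h_0[f]&=&\int_0^1\frac{d\alpha}{\alpha}\Bigl[2f(\tau)-\bar\alpha f(\tau+\alpha\bar\tau)-\bar\alpha^2f(\bar\alpha\tau)\Bigr]\nonumber\\
&&-\,2\int_0^1\beta\,d\beta\int_0^\beta d\alpha\,f(\alpha\bar\tau+\beta\tau),\nonumber\\
h_1[f]&=&2\int_0^1\beta\,d\beta\int_\beta^1d\alpha\,f(\alpha\bar\tau+\beta\tau).
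\label{kern}
\end{eqnarray}
Both $h_i$ are symmetric with respect to the weight $\tau^2\bar\tau$. On the orthogonal polynomial of degree $j$ they have the known eigenvalues $S_j+S_{j+3}$ and $2(-1)^j/[(j+1)(j+2)(j+3)]$, where $S_j$ is the harmonic number.

The Sudakov logarithms and the constants cancel in the ratio $z$. Including Eq.~(\ref{loop}), the evolution equation is
\begin{eqnarray}
\frac{dz}{ds}&=&-\mathcal Kz+4C_F\,\frac{\overline m_c(\mu)}{m_b}\,\tau,\nonumber\\
\mathcal K&=&2N(\mathcal H_0+\ln\tau)-\frac2N(\mathcal H_1+\ln\bar\tau).
\end{eqnarray}
The mass runs as $e^{-6C_Fs}$, and $z$ vanishes at $\mu=m_c$ to this accuracy. Integrating up to $m_b$ gives Eq.~(\ref{main2}) with
\begin{equation}
R=4C_F\int_0^sds'\,e^{6C_Fs'}\int_0^1d\tau\,e^{-s'\mathcal K}\tau,
\qquad s=\frac1{2\beta_0}\ln\frac{\alpha_s(m_c)}{\alpha_s(m_b)} .
\label{sol}
\end{equation}

Four elementary integrals of Eq.~(\ref{kern}) are enough to evaluate this:
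\begin{eqnarray}
\tau\,h_0[1/\tau]=1-\ln\tau,&\qquad&\tau\,h_1[1/\tau]=1+\frac{\bar\tau}{\tau}\ln\bar\tau,\nonumber\\
\bar\tau\,h_0[1/\bar\tau]=-\ln\bar\tau,&\qquad&\bar\tau\,h_1[1/\bar\tau]=-\ln\tau .
\end{eqnarray}
The transpose acts on a coefficient function $C$ as $\mathcal H_i^TC=\tau\,h_i[C/\tau]$. Hence
\begin{equation}
\mathcal K^T1=4C_F-\frac2N\,\frac{\ln\bar\tau}{\tau},\qquad
\mathcal K\tau=2\Bigl(N+\frac1N\Bigr)\tau\ln\frac{\tau}{\bar\tau}.
\label{action}
\end{equation}
The first relation agrees with the scale dependence of the one-loop ratio $C_S^B/C_S^A$ in Eq.~(30) of Ref.~\cite{hbln}. It shows that a constant is a left eigenfunction of $\mathcal K$ at leading color. In that limit the $\tau$ integral in Eq.~(\ref{sol}) equals $e^{-4C_Fs'}/2$. Thus $R=e^{2C_Fs}-1$, which is Eq.~(\ref{closed}).

For general $N$, Eq.~(\ref{action}) gives
\begin{eqnarray}
\int_0^1d\tau\,\mathcal K\tau&=&N+\frac1N,\nonumber\\
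\int_0^1d\tau\,\mathcal K^2\tau&=&\int_0^1d\tau\,(\mathcal K^T1)(\mathcal K\tau)=4\Bigl(N+\frac1N\Bigr)\Bigl(C_F+\frac{\pi^2}{6N}\Bigr).
\end{eqnarray}
The first moment can be computed from either relation in Eq.~(\ref{action}), and the two results agree. For $N=3$,
\begin{equation}
R=2C_F\Bigl[s+\frac23\,s^2+\Bigl(\frac{20\pi^2}{81}-\frac{32}{27}\Bigr)s^3+\cdots\Bigr].
\end{equation}
Substituting $2s=t+\beta_0t^2/2+\beta_0^2t^3/3+\cdots$ with $\beta_0=25/3$ gives Eq.~(\ref{three}). Table~\ref{table1} compares these coefficients with the closed form. The $t^2$ term must be contained in the two-loop kernel of Ref.~\cite{hkl}, although I have not made that comparison. To my knowledge the $t^3$ and higher terms are new, apart from the highest power of $\beta_0$, which belongs to the bubble chains \cite{bubble}.

\begin{table}
\caption{Coefficients of $t^k$ in $R/C_F$, for $C_F=4/3$ and $\beta_0=25/3$.}
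\begin{center}
\begin{tabular}{lccc}\hline
&$k=1$&$k=2$&$k=3$\\ \hline
$N=3$, Eq.~(\ref{three})&$1$&$9/2$&$26.24$\\
Closed form, Eq.~(\ref{closed})&$1$&$29/6$&$29$\\ \hline
\end{tabular}
\end{center}
\label{table1}
\end{table}

The ratio studied by Politzer and Wise is under better control than either rate. At first order in the heavy quark expansion, every term containing $c_{L\uparrow}^\dagger$ leads to the spin state $\uparrow\downarrow$. This state has equal overlap with $D$ and $D^*$, as it does in $F$. The integral in Eq.~(\ref{wave}) and the second term of Eq.~(\ref{tree}) therefore cancel in $a_1(D)-a_1(D^*)$. Only the first term of Eq.~(\ref{tree}) survives, and replacing $A_+$ by $\Pi_+$ there costs $O(r\Lambda/m_b)$. Eq.~(\ref{hqet}) then gives
\begin{equation}
a_1(D)-a_1(D^*)=2a_++\frac{C_2}{N}\Bigl\langle\frac1x\Bigr\rangle\frac{4r\,\overline\Lambda\,\eta(w)}{(1+r)^2\,m_b}.
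\label{diff}
\end{equation}
Since $\eta\sim w$, the last term is the full $\Lambda/m_b$ correction to this difference, up to relative corrections of order $r$ and $\alpha_s$.

For orientation, take $m_b=4.8$ GeV, $r=0.3$, $\phi_\pi=6x\bar x$, $\overline\Lambda=0.5$ GeV and $\eta=0.6$ \cite{lnn}. I use $C_2=-0.146$, which is half the octet coefficient of Ref.~\cite{bordone}. Then $\Delta_D\simeq0.10$, and Eq.~(\ref{main1}) shifts $a_1(D)$ by about $-0.014$. This is as large as the uncertainty of the two-loop value $|a_1|=1.073^{+0.012}_{-0.014}$ \cite{hkl}. It exceeds the soft-gluon estimate of Ref.~\cite{bordone}, which is at most $0.5\%$ in magnitude. The power correction in Eq.~(\ref{diff}) is about $-0.006$, while the two-loop difference of $|a_1|$ is about $+0.001$. Lattice tensor form factors, which exist for $D^*$ \cite{hpqcd}, can replace the input $\eta$ through Eq.~(\ref{rho}).

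These numbers indicate only the order of magnitude. At $r=0.3$, the scales $\Lambda/m_c$ and $\Lambda/m_b$ are not well separated. For example, using meson masses for the quark masses in $\rho_D$ is formally an $O(\Lambda/m_b)$ change, but it replaces $\eta$ by $\eta-1/2$. The $O(\alpha_s\Delta_H)$ term involves the large coefficient $C_1$ and may contain logarithms of $\Lambda/m_c$. Likewise, the logarithms in $a_+$ do not dominate its constant terms at the physical mass, and Eq.~(\ref{three}) is not a complete three-loop result. The shift found here has the sign of the observed deficit, but it is about ten times too small to explain it.

I have shown that for $m_c\ll m_b$ one quark--gluon operator controls both the leading mass logarithms and the leading power correction in $\overline B\rightarrow D^{(*)}\pi^-$. The logarithms can be summed to all orders. The $\Lambda/m_c$ correction is not absorbed in the form factor of the factorized amplitude, but at leading order in the hard coupling it needs no input beyond $\phi_\pi$ and local $\overline B\rightarrow D^{(*)}$ form factors. The next step is to insert the known one-loop kernel $T_B$ in Eq.~(\ref{fact}), which requires the shape of $z_H(\tau)$ as well as its integral.

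\end{document}
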